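\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pain}[1]{\mathrm{P}_{\mathrm{#1}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

{\noindent\Large\bf On recognizing Painlev\'e equations up to algebraic substitutions using the Okamoto space of initial conditions}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an algorithm that decides whether a rational planar system can be reduced to a Painlev\'e equation of non-Picard type by an algebraic change of variables, not necessarily a birational one, and that finds such a change when it exists. The main ingredient is an a priori bound. A rational substitution taking a system of degree $d$ to a non-Picard Painlev\'e equation has topological degree at most $5(d+1)^2$. The quadratic order is optimal, and no bound exists for Picard's equation. We also show that an algebraic substitution can always be replaced by a rational one.
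\end{abstract}

\section{Introduction}

The Painlev\'e equations were found more than a century ago, in the classification of second-order equations without movable critical points and in the theory of isomonodromic deformations. Their solutions now serve as nonlinear special functions. An equation coming from an application is rarely in standard form, and recognizing it is the \emph{Painlev\'e equivalence problem}, listed as open in \cite{Cla}.

Equivalence under point transformations has been studied with differential invariants, see for example \cite{KLS}. For birational transformations, Dzhamay, Filipuk, Lig\c{e}za and Stokes \cite{DFLS} proposed a procedure based on the geometry of Okamoto and Sakai \cite{Oka,Sak}. Dzhamay \cite{Dzh} used it to identify two systems of van der Put and Top \cite{PT} with $\Pain{VI}$ and $\Pain{IV}$. Dell'Atti and Kecker \cite{DK26} have since listed the polynomial Painlev\'e Hamiltonian systems of all degrees. These methods need the given system to have a space of initial conditions. However, a system solved by Painlev\'e transcendents may have movable branch points, and then it has no such space. Blowups have been applied to systems with algebraic branching in \cite{KF,DK24}, where the comparisons are again birational. Algebraic relations between Painlev\'e equations themselves are studied in \cite{TOS,Nag,EN}.

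We know of no earlier test for the general question, and our goal is to give one. Let $\K$ be an algebraically closed differential field of characteristic zero containing an element $s$ with $s'=1$. Consider a system
\begin{equation}\label{eq:sys}
x'=\frac{\Phi_1(x,y)}{\Phi_0(x,y)},\qquad y'=\frac{\Phi_2(x,y)}{\Phi_0(x,y)},\qquad \Phi_i\in\K[x,y],\quad \deg\Phi_i\le d.
\end{equation}
It defines a derivation $\partial$ of $F=\K(x,y)$ and of its algebraic closure $\overline F$. A \emph{reduction} of \eqref{eq:sys} is a pair $q,p\in\overline F$, algebraically independent over $\K$, such that
\begin{equation}\label{eq:red}
\partial q=t'\,\frac{\partial H}{\partial p},\qquad \partial p=-t'\,\frac{\partial H}{\partial q},\qquad t\in\K,\quad t'\ne0 .
\end{equation}
Here $H(q,p,t;a)$ is one of the eight standard Painlev\'e Hamiltonians, with constant parameters $a$. We call $\K(q,p)$ a \emph{Painlev\'e field}. A reduction expresses the general solution of \eqref{eq:sys} algebraically through Painlev\'e transcendents. It is \emph{rational} if $q,p\in F$, and its \emph{degree} is then $N=[F:\K(q,p)]$. The two theorems of \cite{Dzh} exhibit reductions of degree one. A reduction is \emph{of Picard type} if its target is B\"acklund equivalent to $\Pain{VI}$ with $(\alpha,\beta,\gamma,\delta)=(0,0,0,\frac12)$, which is solved by elliptic functions \cite{Maz}.

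Our approach has the following steps:
\begin{itemize}
\item describe the curves that meet the boundary of the Okamoto space in terms of $\partial$ alone;
\item build a vector bundle from the given system and compare its Chern numbers with the orbifold Euler number of the Okamoto space, which bounds $N$;
\item show that an algebraic reduction descends to a rational one;
\item bound the degrees of the formulas for $q$ and $p$, using the periods of the symplectic form;
\item finish by differential elimination.
\end{itemize}
The main results are Theorem~\ref{thm:degree}, the bound $N\le5(d+1)^2$ outside the Picard case, Theorem~\ref{thm:rational}, the passage to rational reductions, and Theorem~\ref{thm:decide}, the decision algorithm. The algorithm does not detect reductions of Picard type, and we make no claim that it is efficient.

Bounding a degree by an Euler number is the idea of de Franchis' theorem on curves. The comparison of pole divisors under rational maps is familiar from the theory of foliations \cite{FP}. Lemma~\ref{lem:disc} is a variant of the local Chern class inequalities of Wahl and Langer \cite{Wah,Lan}. Quotients of Okamoto spaces appear in \cite{TOS}, and Nagloo \cite{Nag}, following Nishioka, showed that algebraic relations for $\Pain{II}$ with $\alpha\notin\frac12+\mathbb Z$ are rational.

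\section{The Okamoto space and its horizontal curves}\label{sec:ok}

Fix a reduction. Substituting $a$ and $t$ into Okamoto's family gives a smooth projective rational surface $X$ over $\K$ with function field $\K(q,p)$. We use the following known facts, which pass from $\mathbb C$ to $\K$ by the Lefschetz principle.

\begin{itemize}
\item[(O1)] \cite{Oka,Sak} A constant multiple $\omega$ of $dp\wedge dq$ has divisor $-D$, where $D=\sum m_iD_i$ is a Kodaira configuration of type $D_k^{(1)}$ or $E_k^{(1)}$ and $D\cdot D_i=0$. The form $\omega$ is preserved by $\partial$. Its periods on $U=X\setminus D$ give a linear function $\chi$ on $Q=\{D_i\}^\perp\subset\Pic(X)$. The values of $\chi$ on the simple roots are the root variables $a$, normalized by $\chi(D)=1$.
\item[(O2)] \cite[Proposition 5.1, Theorem 6.1]{STT} If $w$ is a local equation of $D_{\rm red}$, then $w\partial$ preserves $\cO_X$ and the ideals of the $D_i$. The derivation $\partial$ itself does not have this property everywhere, since the Kodaira--Spencer class of the time direction is nonzero.
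\item[(O3)] \cite{ST,IIS} The complete curves in $U$ are $(-2)$-curves, called nodal. Their possible nonempty configurations are listed in the table below. The configuration $4A_1$ occurs exactly in the Picard case.
\item[(O4)] \cite{Sak,KNY} B\"acklund transformations include translations of $a$ by a lattice of full rank in the parameter space. They are isomorphisms of the surfaces and commute with the flows.
\item[(O5)] \cite[Section 5, Appendix B]{Sak} Let $S$ be a smooth projective rational surface with a unique effective anticanonical divisor $D_S$, and suppose that $D_S$ is orthogonal to its components. Then $D_S$ is a Kodaira configuration. If it is of additive type and has nonzero period, then $S$ belongs to a standard family. This family is parametrized by the normalized root variables and, only for the types $D_k^{(1)}$ and $E_k^{(1)}$, by one more parameter $t$. For these types it is Okamoto's family.
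\end{itemize}

Put $m=\max m_i$. Contracting a connected configuration of $k$ nodal curves gives a quotient singularity by a group of order $\nu$, where $\nu=k+1$ for $A_k$ and $\nu=8$ for $D_4$. The orbifold Euler number of the contracted space is
\[
\varepsilon=\eu(U)-\sum\Big(k+1-\frac1\nu\Big),
\]
where $\eu$ is the topological Euler number and the sum is over the connected configurations.
\[
\begin{array}{l|c|c|l|c}
\text{type}&m&\eu(U)&\text{nodal configurations}&\text{least nonzero }\varepsilon\\\hline
D_4^{(1)}&2&6&A_1,\,2A_1,\,3A_1,\,4A_1,\,A_2,\,A_3,\,D_4&9/8\\
D_5^{(1)}&2&5&A_1,\,2A_1,\,A_2,\,A_3&5/4\\
D_6^{(1)}&2&4&A_1,\,2A_1&1\\
D_7^{(1)}&2&3&\text{none}&3\\
D_8^{(1)}&2&2&\text{none}&2\\
E_6^{(1)}&3&4&A_1,\,A_2&4/3\\
E_7^{(1)}&4&3&A_1&3/2\\
E_8^{(1)}&6&2&\text{none}&2
\end{array}
\]
Thus $\varepsilon=0$ in the Picard case, and in all other cases
\begin{equation}\label{eq:eps}
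\varepsilon\ge\max(1,m/3).
\end{equation}

Let $\eta\in\Pic(X)\otimes\K$ be a class with $\eta\cdot\alpha=\chi(\alpha)$ for $\alpha\in Q$. It is unique modulo the $D_i$. We have $\eta\cdot D=1$, and $\eta$ is orthogonal to the nodal curves. On $U$ it is the de Rham class of $\omega/2\pi i$, so it is compatible with pullbacks, modulo the curves that one removes.

We first need the behavior of $\partial$ along $D$.

\begin{lemma}\label{lem:polar}
At a smooth point of $D_{\rm red}$, with local coordinates $(w,u)$, the function $w\,\partial u$ is a unit. At a node, with $w=w_1w_2$, the functions $c_k=w\,\partial w_k/w_k$ are units, and the value of $c_1/c_2$ at the node is a negative rational number.
\end{lemma}

\begin{proof}
Locally, subtract from $\partial$ a regular derivation that extends the one on $\K$ and preserves the $D_i$. The class of the difference modulo $\Theta_X(-\log D)$ is globally defined, and it is nonzero by (O2). Contraction with $\omega$ turns it into a nonzero section $\sigma$ of $\Omega^1_X(\log D)\otimes\cO(D)$ over $D_{\rm red}$. The factor $\cO(D)$ is trivial there, since $D_{\rm red}$ is a tree of rational curves and $D\cdot D_i=0$.

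The residue of $\sigma$ along $D_i$ is an element $r_i\in\K$. If $h$ is a rational function with a simple zero along $D_i$, then $\sigma-r_i\,dh/h$ restricts to a rational $1$-form on $D_i$. The residue theorem gives $\sum_jr_j\,D_j\cdot D_i=0$, so $r_i=c\,m_i$ for some $c$. If $c=0$, then $\sigma$ is a regular $1$-form on each $D_i\cong\PP^1$, and so $\sigma=0$. Hence $c\ne0$. In coordinates, the residue at a smooth point is a unit times $w\,\partial u$. At a node the two residues are proportional to $-c_2$ and $c_1$, so $c_1/c_2=-m_2/m_1$.
\end{proof}

Now let $M\subset\overline F$ be a finitely generated differential field of transcendence degree two over $\K$. Let $v$ be a divisorial valuation of $M/\K$ with uniformizer $z$. Let $e=e(v)\ge0$ be the least integer such that $v(z^e\partial h)\ge v(h)$ for all $h$. We call $v$, or a curve that defines it, \emph{horizontal} if $z^e\partial$ induces zero on the residue field. In that case $e\ge1$, because $\partial s=1$. Moreover, $\partial$ has a pole of order exactly $e-1$ along $v$, and
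\begin{equation}\label{eq:hor}
\frac{\partial h}{h}=v(h)\,\frac{\partial z}{z}+O(z^{1-e}),\qquad v\Big(\frac{\partial z}{z}\Big)=-e .
\end{equation}
In characteristic zero, a derivation that preserves the powers of the maximal ideal keeps this property in finite extensions. Hence a valuation is horizontal if and only if its extensions are, and $e$ is multiplied by the ramification index.

On a smooth model $S$ of $M$ we write $P_S$ for the pole divisor of $\partial$. If $g$ is a local equation of $P_S$, then $g\partial$ preserves $\cO_S$.

\begin{lemma}\label{lem:center}
Suppose that a horizontal valuation $v$ is centered at a closed point $o\in S$. Then $g(o)=0$, and $g\partial$ preserves the maximal ideal of $o$.
\end{lemma}

\begin{proof}
By \eqref{eq:hor} it is enough to show that $\kappa=v(g)-e\ge0$. Choose $h_1,h_2\in\cO_{S,o}$ with $v(h_1)=v(h_2)$ such that the residue of $h_1/h_2$ is not in $\K$. These functions cannot be units, so their valuation is positive. By \eqref{eq:hor}, the pair $g\partial h_1,g\partial h_2$ has the same properties, and its valuation is $v(h_1)+\kappa$. If $\kappa<0$ this is an infinite descent.
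\end{proof}

\begin{lemma}\label{lem:X}
{\rm(a)} A divisorial valuation $v$ of a finite extension of $\K(X)$ that is centered on $D$ is not horizontal, and $\partial$ has a pole of order at least $v(D)/m$ along it.

{\rm(b)} The horizontal valuations of $\K(X)$ are exactly the curves $\Gamma\subset X$ with $D\cdot\Gamma>0$. They have $e=1$.

{\rm(c)} If $h\in\overline F$ and $\partial h=0$, then $h\in\K$.
\end{lemma}

\begin{proof}
(a) If the center is a node, put $h=w_1^{v(w_2)}w_2^{-v(w_1)}$. Otherwise put $h=u$. Then $v(h)\ge0$, and $v(\partial h)=-v(w)$ by Lemma~\ref{lem:polar}. So the pole order is at least $v(w)\ge v(D)/m$. If $v$ were horizontal, we would have $e-1\ge v(w)$. But \eqref{eq:hor} and (O2) give $-e=v(\partial w/w)\ge-v(w)$, a contradiction.

(b) By (a) and Lemma~\ref{lem:center}, the center of a horizontal valuation is a curve $\Gamma\not\subset D$. Any such curve, with local equation $h$, is either horizontal with $e=1$, or invariant, meaning that $\partial h\in(h)$. A nodal curve is invariant, because $h\mapsto\partial h$ defines a section of its normal bundle, which has negative degree.

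Suppose that an invariant $\Gamma$ meets $D$ at $o$. Then $w\,\partial h/h$ is regular at $o$. If $o$ is a smooth point of $D_{\rm red}$, then $w\partial$ restricts to a nonvanishing vector field on $D_{\rm red}$. Since $h(o)=0$, the restriction of $w\,\partial h/h$ has a pole, a contradiction. If $o$ is a node, restriction to the two branches shows that the value of $w\,\partial h/h$ at $o$ is a positive integer multiple of both $c_1(o)$ and $c_2(o)$. This contradicts Lemma~\ref{lem:polar}.

(c) Otherwise some coefficient of the minimal polynomial of $h$ over $\K(X)$ is a first integral not in $\K$. Its integer level curves are invariant, while by (b) only finitely many curves are invariant.
\end{proof}

Let $f\colon S\to X$ be a generically finite morphism from a smooth projective surface, and put $\Delta=f^*D$. This divisor is nef and $\Delta^2=0$. By Lemma~\ref{lem:X}, every horizontal valuation of $\K(S)$ is a curve on $S$, and a curve $G$ is horizontal if and only if $\Delta\cdot G>0$. We call the remaining curves \emph{null}. There are finitely many of them. By the Hodge index theorem, a divisor orthogonal to $\Delta$ has square at most zero, with equality only if it is numerically proportional to $\Delta$. For a horizontal $G$ the ramification index of $f$ is $e(G)$. Therefore
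\begin{equation}\label{eq:omega}
\Div_S\omega\ge-\Delta,\qquad \ord_G\omega=e(G)-1=\ord_GP_S\quad\text{for horizontal }G.
\end{equation}

\section{Step 1: Bounding the degree of a reduction}\label{sec:deg}

Let $X\to X_1$ contract the nodal curves and the components $D_i$ with $m_i<m$. Let $B$ be the reduced image of $D$. The surface $X_1$ has quotient singularities, and $B$ has normal crossings in the uniformizing charts. We have $\cK_{X_1}=-mB$, and $B$ is orthogonal to its components.

We use Chern classes of $\Q$-sheaves and the orbifold Gauss--Bonnet formula \cite{Meg}. There is a finite normal cover $\widehat X\to X_1$ that factors locally through the charts. The reflexive pullback $V$ of $\Theta_{X_1}(-\log B)$ to $\widehat X$ is locally free of rank two. Its class $c_1(V)$ is the pullback of $(m-1)B$, and $c_2(V)=\varepsilon\deg(\widehat X/X_1)$. For a rank two sheaf put $\disc=c_2-c_1^2/4$. This number does not change under twisting by line bundles.

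\begin{lemma}\label{lem:disc}
Let $S$ be a smooth projective surface with compatible generically finite morphisms to $X$ and $\widehat X$. Let $W$ be a rank two bundle on $S$, identified with $V$ over the function field. If $W$ coincides with $V$ at the generic point of every horizontal curve, then $\disc W\ge\disc V=\varepsilon\deg(S/X)$.
\end{lemma}

\begin{proof}
Let $G$ be a null curve. Either $G$ maps to a point of $\widehat X$ and $V|_G$ is trivial, or $G$ dominates a component of $B$. In the second case $V|_G$ has degree zero and has the nowhere vanishing section $z\,\partial/\partial z$, where $z=0$ is that component in a chart. In both cases $c_1(V)\cdot G=0$, and every quotient line bundle of $V|_G$ has nonnegative degree.

After twisting $W$ by null curves we may assume that $W\subset V$. Blow up $S$ until the matrix entries of this inclusion generate an invertible ideal, and twist $W$ again to remove that ideal. The discriminants do not change. The inclusion now has rank at least one everywhere, so $V/W$ is a line bundle $\mathcal Q$ on an effective divisor $Z=\sum n_GG$ made of null curves. Then
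\[
c_1(W)=c_1(V)-Z,\qquad c_2(W)=c_2(V)-c_1(V)\cdot Z+\sum n_G\deg\mathcal Q|_G .
\]
Hence $\disc W-\disc V=\sum n_G\deg\mathcal Q|_G-Z^2/4\ge0$.
\end{proof}

Horizontal curves are defined by $\partial$ alone. So for two Painlev\'e fields $F_1,F_2\subset\overline F$ the lemma applies in both directions, and gives
\begin{equation}\label{eq:prop}
\varepsilon_1\,[F_1F_2:F_1]=\varepsilon_2\,[F_1F_2:F_2].
\end{equation}
In particular, either all reductions of a given system are of Picard type or none is.

Now let $f\colon\PP^2\dashrightarrow X$ be a rational reduction of degree $N$. Let $L$ be the class of a line, and let $d_0=\deg P_{\PP^2}$. The line at infinity has multiplicity at most $\max(0,d-1-\deg\Phi_0)$ in $P_{\PP^2}$, so $d_0\le d$.

Resolve $f$ by a sequence of blowups $\widetilde Y\to\PP^2$, with total exceptional divisors $\mathcal E_j$, and write $\Delta\equiv\ell L-\sum\mu_j\mathcal E_j$. The integer $\mu_j=\Delta\cdot\mathcal E_j$ is positive exactly when $\mathcal E_j$ contains a horizontal curve. Let $Y$ be the surface obtained by blowing up only the points with $\mu_j>0$, and let $b$ be their number. The map $\pi\colon\widetilde Y\to Y$ contracts only null curves, so $\Delta=\pi^*\Delta_Y$ with $\Delta_Y=\pi_*\Delta$. By Lemma~\ref{lem:X}(a),
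\begin{equation}\label{eq:DP}
\Delta_Y\le mP_Y,\qquad \ell\le md_0 .
\end{equation}
By Lemma~\ref{lem:center}, $g\partial$ preserves the maximal ideal of each of the $b$ centers, so it stays regular after the blowup. Hence $P_Y\equiv d_0L-\sum l_j\mathcal E_j$ with all $l_j\ge0$. By \eqref{eq:omega} we have $\cK_Y\cdot\Delta_Y=P_Y\cdot\Delta_Y$, that is, $\sum\mu_j(1+l_j)=\ell(d_0+3)$. Therefore
\begin{equation}\label{eq:b}
b\le m\,d(d+3).
\end{equation}

Next we construct a bundle from the system itself. Let $\mathcal A$ be the sheaf of derivations $\theta$ of $\cO_Y$ whose restriction to $\K$ is $(\theta s)\,d/ds$. It is an extension of $\cO_Y$ by $\Theta_Y$. Let $\mathcal T$ be its image under $\theta\mapsto\theta-(\theta s)\partial$. This is a torsion-free sheaf of rational vector fields, and
\[
0\to\cO_Y(-P_Y)\to\mathcal A\to\mathcal T\to0 .
\]
Thus $c_1(\mathcal T)=P_Y-\cK_Y$ and $c_2(\mathcal T)=\eu(Y)-\cK_Y\cdot P_Y+P_Y^2$. It follows that
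\begin{equation}\label{eq:discT}
\disc\mathcal T=\eu(Y)-\tfrac14\cK_Y^2-\tfrac12\cK_Y\cdot P_Y+\tfrac34P_Y^2
=\tfrac34(d_0+1)^2+\sum_j\Big(\tfrac54-\tfrac12l_j-\tfrac34l_j^2\Big).
\end{equation}

We claim that $\mathcal T=f^*\Theta_X$ at the generic point of each horizontal curve $G$. Take coordinates $(u_1,u_2)$ on $X$ with $f(G)=\{u_1=0\}$, and let $z$ be a uniformizer of $G$. There $\Theta_Y$ is spanned by $z^{e-1}\partial_{u_1}$ and $\partial_{u_2}$. The sheaf $\mathcal A$ is spanned by these two fields and the extension of $d/ds$ that kills $u_1$ and $u_2$. The image of this extension in $\mathcal T$ is $-(\partial u_1)\partial_{u_1}-(\partial u_2)\partial_{u_2}$. Since $\partial u_1$ is a unit, the claim follows.

\begin{theorem}\label{thm:degree}
The degree $N$ of any rational reduction of \eqref{eq:sys} satisfies
\[
\varepsilon N\le\tfrac34(d+1)^2+\tfrac54\,m\,d(d+3).
\]
If the reduction is not of Picard type, then $N\le5(d+1)^2$.
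\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:disc} to the pullback of $\mathcal T^{\vee\vee}$ to a surface dominating $\widetilde Y$ and $\widehat X$. This gives $\varepsilon N\le\disc\mathcal T^{\vee\vee}\le\disc\mathcal T$. The first inequality now follows from \eqref{eq:b} and \eqref{eq:discT}. Outside the Picard case, \eqref{eq:eps} gives $N\le\frac34(d+1)^2+\frac{15}4d(d+3)\le5(d+1)^2$.
\end{proof}

The quadratic order cannot be lowered. The system
\[
x'=\frac{y^n}{n\,x^{n-1}},\qquad y'=\frac{6x^{2n}+s}{n\,y^{n-1}}
\]
has $d=3n-1$, and $(q,p)=(x^n,y^n)$ reduces it to $\Pain{I}$ with $N=(d+1)^2/9$. For $n\ge2$ its solutions branch at the zeros of $q$, so the procedure of \cite{DFLS,Dzh} does not apply to it.

The Picard case must be excluded. The general solution of Picard's equation is $\wp(c_1\varpi_1+c_2\varpi_2)+(t+1)/3$, where $\varpi_1,\varpi_2$ are the periods of the Legendre curve. Multiplying $(c_1,c_2)$ by $n$ reduces this equation to itself with degree $n^2$, for every $n$.

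\section{Step 2: From algebraic to rational reductions}\label{sec:alg}

In this section we assume that \eqref{eq:sys} has a reduction, with surface $X$ and form $\omega$.

We first show that in a compositum of finitely many Painlev\'e fields, every horizontal valuation $v$ has $e=1$. The elements $h$ with $v(\partial^nh)\ge0$ for all $n\ge0$ form a ring. By Lemma~\ref{lem:X}(b) it contains the valuation rings of the restrictions of $v$ to the Painlev\'e fields, so its fraction field is the whole compositum. By \eqref{eq:hor}, differentiation lowers a positive valuation by exactly $e$. So all nonzero elements of this ring have valuation divisible by $e$, and $e=1$.

\begin{lemma}\label{lem:recog}
Let $\K\subset M\subset F$ be a differential field with $[F:M]<\infty$. Suppose that $\omega$ is a form on $M$ and that all horizontal valuations of $M$ have $e=1$. Then $M$ is a Painlev\'e field.
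\end{lemma}

\begin{proof}
Take a smooth projective model $S$ of $M$. It is rational by Castelnuovo's theorem. Take a smooth projective model $\widetilde S$ of $M\cdot\K(X)$ with morphisms $f\colon\widetilde S\to X$ and $\psi\colon\widetilde S\to S$. Only finitely many horizontal curves are contracted by $\psi$. After further blowups of $S$ and $\widetilde S$ we may assume that none is.

The divisor $\Delta_S=\psi_*\Delta$ is nef, effective and nonzero, and $\psi^*\Delta_S$ consists of null curves. Hence $\Delta_S^2=0$, and $\psi^*\Delta_S$ is numerically proportional to $\Delta$. So the curves orthogonal to $\Delta_S$ are the non-horizontal ones. We again call them null, and there are finitely many. Two disjoint nonzero effective divisors on $S$ cannot both be proportional to $\Delta_S$, since their multiples would span a pencil of null curves. In particular $\Delta_S$ is connected.

Contract null $(-1)$-curves until none is left. By adjunction, $\cK_S\cdot G\ge0$ for every null $G$. By \eqref{eq:omega} and the hypothesis $e=1$, the form $\omega$ has order zero along the horizontal curves of $S$, and its poles lie on $\Delta_S$. Hence $\cK_S\cdot\Delta_S=0$, and so $\cK_S\cdot G=0$ for all $G\subset\Delta_S$.

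The part $Z$ of $\Div_S\omega$ outside $\Delta_S$ is effective and disjoint from $\Delta_S$. Since $Z^2=\cK_S\cdot Z\ge0$, we get $Z=0$. Therefore $\Div_S\omega$ is a multiple of $\Delta_S$, and it is a negative multiple because $S$ is rational. Thus $D_S=-\Div_S\omega$ is orthogonal to its components, and it does not move. It is of additive type. Indeed, otherwise $\omega$ would have only logarithmic poles on $S$, hence on $\widetilde S$, whereas $m\ge2$.

Let $\eta_S$ be the period class of $\omega$ on $S$. Modulo null curves we have $\psi^*\eta_S\equiv f^*\eta$, and so $(\deg\psi)\,\eta_S\equiv\psi_*f^*\eta$. It follows that $\eta_S\cdot D_S$ is a nonzero rational number. The null curves outside $D_S$ have a negative definite intersection matrix and are orthogonal to $\eta_S$. So their coefficients in the last congruence are constants, and the root variables of $S$ are constants.

By (O5), $S$ belongs to a standard family, with constant root variables and possibly a parameter $t\in\K$. Define a derivation $\partial_1$ of $M$, extending that of $\K$, by \eqref{eq:red}. We allow $t'=0$ here. If there is no parameter $t$, let $\partial_1$ kill the standard coordinates. Both $\partial$ and $\partial_1$ preserve $\omega$ and are regular on the complement $S^\circ$ of the null curves. So the contraction of $\omega$ with $\partial-\partial_1$ is a closed regular $1$-form on $S^\circ$.

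The null curves are linearly independent in $\Pic(S)$, so $H^1(S^\circ)=0$, and this form is $dh$ with $h$ regular on $S^\circ$. Then $h\in\K$, since otherwise all its level curves would be null. Hence $\partial=\partial_1$. Finally, Lemma~\ref{lem:X}(c) shows that the parameter $t$ is present and that $t'\ne0$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $\K_0\subset\K$ be an algebraically closed differential field containing $s$ and the coefficients of \eqref{eq:sys}. If the system has a reduction over $\K$, then it has a rational reduction with $a$ and $t$ in $\K_0$ and $q,p\in\K_0(x,y)$. The new reduction is of Picard type if and only if the original one is.
\end{theorem}

\begin{proof}
Enlarging $\K$, we may assume that $\K_0$ is the fixed field of the differential automorphisms of $\K/\K_0$. Let $\widetilde F$ be the compositum of the finitely many conjugates of $\K(X)$ over $F$. Let $\Pi$ be the finite group of automorphisms of $\widetilde F$ induced by $\operatorname{Gal}(\overline F/F)$. These automorphisms commute with $\partial$.

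For $\sigma\in\Pi$, Lemma~\ref{lem:X}(c) gives $\sigma^*\omega=c\,\omega$ with $c\in\K$. Take a $\Pi$-equivariant smooth model of $\widetilde F$ with a morphism $f$ to $X$. The divisor $\sigma^*\Delta$ is nef and consists of null curves, so it is numerically a positive multiple of $\Delta$. As $\sigma$ has finite order, $\sigma^*\Delta\equiv\Delta$. Modulo null curves we have $\sigma^*f^*\eta\equiv c\,f^*\eta$. Intersecting with $\Delta$ and using $f^*\eta\cdot\Delta=\deg f\neq0$, we get $c=1$. So Lemma~\ref{lem:recog} applies to $\widetilde F^{\,\Pi}\subset F$, and $F$ contains a Painlev\'e field.

Let $M$ be the compositum of all Painlev\'e subfields of $F$. It is the compositum of finitely many of them, so it also satisfies the hypotheses of Lemma~\ref{lem:recog}. It is stable under the differential automorphisms of $\K/\K_0$, extended to $F$ by fixing $x$ and $y$. The coefficients of the reduced Gr\"obner basis of the relations of $x,y$ over $M$ generate $M$ over $\K$. They are fixed by these automorphisms, so they lie in $\K_0(x,y)$. Thus $M$ is defined over $\K_0$.

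The surface $S$ of Lemma~\ref{lem:recog} is then defined over $\K_0$ as well. Indeed, it is obtained from any smooth projective model by blowing up isolated zeros of $g\partial$ (Lemma~\ref{lem:center}) and contracting $(-1)$-curves. Applying (O5) over $\K_0$ gives $a,t,q,p$ over $\K_0$, and the end of the proof of Lemma~\ref{lem:recog} shows that they satisfy \eqref{eq:red}. The last assertion follows from \eqref{eq:prop}.
\end{proof}

\section{Step 3: The decision procedure}\label{sec:dec}

Now let the coefficients of \eqref{eq:sys} lie in the algebraic closure $\K_0$ of $\Q(s,\zeta_1,\dots,\zeta_k)$, where the $\zeta_i$ are algebraically independent constants. Let $\K\supset\K_0$ be differentially closed.

Theorem~\ref{thm:degree} does not by itself bound the degrees of the rational functions $q$ and $p$, since B\"acklund transformations raise these degrees without changing $N$. We therefore compute a number $n_0$ with the following property: if a non-Picard rational reduction $f$ exists, then there is one in which $q$ and $p$ have degree at most $n_0$. If a test below fails, no such reduction exists.

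\paragraph{The symplectic form.}
By \eqref{eq:omega} and \eqref{eq:DP}, $\omega$ lies in $\mathcal V_0\otimes\K$, where $\mathcal V_0=H^0(\PP^2,\cK+6P_{\PP^2})$ is taken over $\K_0$. Let $\mathcal V_{i+1}$ be the subspace of forms in $\mathcal V_i$ whose Lie derivative along $\partial$ lies in $\mathcal V_i$. This decreasing chain is computed by linear algebra, and it stabilizes. Over $\K$ its limit is spanned by invariant forms. By Lemma~\ref{lem:X}(c) the limit must be a line. We test this and choose a generator $\omega_0=\phi\,dx\wedge dy$. Then $\omega\in\K\,\omega_0$.

The form $\omega_0$ must be exact, since $\omega$ is. We test this by Picard's classical criterion. Partial fractions in $y$ give
\[
\phi=\frac{\partial\phi_1}{\partial y}+\sum_i\frac{c_i}{y-\beta_i},
\]
with $\beta_i$ algebraic over $\K_0(x)$ and $c_i\in\K_0(x,\beta_i)$. Taking residues at $y=\beta_i$ shows that exactness requires $c_i=db_i/dx$ with $b_i\in\K_0(x,\beta_i)$. This is a linear problem, because the poles of $b_i$ are bounded by those of $c_i\,dx$. If it is solvable, we choose conjugate $b_i$ for conjugate $\beta_i$ and obtain
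\[
\omega_0=d\vartheta,\qquad \vartheta=-\phi_1\,dx+\sum_ib_i\,d\log(y-\beta_i).
\]

\paragraph{The period class.}
The triple $(Y,\Delta_Y,N)$ of Section~\ref{sec:deg} belongs to a finite list that we can compute:
\begin{itemize}
\item $Y$ is obtained from $\PP^2$ by at most $6d(d+3)$ blowups, each at one of the finitely many points described in Lemma~\ref{lem:center};
\item $0<\Delta_Y\le6P_Y$, the divisor $\Delta_Y$ is orthogonal to its components, and $\omega_0$ is regular outside it;
\item $1\le N\le5(d+1)^2$.
\end{itemize}
For each such triple put $R=\sum_{G\not\subset\Delta_Y}r_G\,G$, where $r_G\in\K_0$ is the residue of $\vartheta$ on a general curve transverse to $G$. By the Gysin sequence, the de Rham class of $d\vartheta$ on $Y\setminus\Delta_Y$ is $\pm2\pi i\,R$. So for the true triple, $\pi_*f^*\eta$ is a multiple of $R$ modulo the components of $\Delta_Y$. Since $f^*\eta\cdot\Delta=N$, we may discard the triples with $R\cdot\Delta_Y=0$, and
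\begin{equation}\label{eq:Lambda}
\pi_*f^*\eta\equiv\Lambda:=\frac{N}{R\cdot\Delta_Y}\,R\qquad\text{modulo the components of }\Delta_Y .
\end{equation}
We test that at least one triple remains.

Choose a $\Q$-linear map $\rho\colon\K\to\Q$ with $\rho(1)=1$. We only need its values on the coefficients of the finitely many classes $\Lambda$, and these can be chosen effectively. The class $\rho(\eta)\in\Pic(X)\otimes\Q$ has intersection $1$ with $D$. By adding a rational combination of the $D_i$ we get a unique class $\bar\eta$ with
\[
\bar\eta\cdot D_i=\Big(\sum_jm_j\Big)^{-1}\ \text{ for all }i,\qquad \bar\eta^2=0 .
\]
It is orthogonal to the nodal curves. Put $\gamma=f^*\bar\eta$ and $\gamma_Y=\pi_*\gamma$. For a null curve $G\subset\widetilde Y$ we have $\gamma\cdot G\ge0$, with equality unless $G$ dominates some $D_i$. Also $\gamma\cdot\Delta=N$. Hence
\begin{equation}\label{eq:c1}
\gamma_Y\cdot\Delta_Y=N,\qquad 0\le\gamma_Y\cdot G\le N\quad\text{for all components $G$ of }\Delta_Y .
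\end{equation}

Write $\gamma\equiv\pi^*\gamma_Y-\sum n_j\mathcal E_j$, where the sum is over the blowups in $\pi$. Then $n_j=\gamma\cdot\mathcal E_j\ge0$, and
\[
\sum\mathcal E_j=\Div_{\widetilde Y}\omega-\pi^*\Div_Y\omega\le\Div_{\widetilde Y}\omega+\Delta .
\]
The form $\omega$ has a pole along every curve that dominates some $D_i$. So such a curve has smaller multiplicity in $\sum\mathcal E_j$ than in $\Delta$. This gives $\sum n_j\le\gamma\cdot\Delta=N$. Since $\gamma^2=0$, we obtain
\begin{equation}\label{eq:c2}
0\le\gamma_Y^2=\sum n_j^2\le N^2 .
\end{equation}

By \eqref{eq:Lambda}, $\gamma_Y$ lies in the real affine space through $\rho(\Lambda)$ spanned by the components of $\Delta_Y$. Conditions \eqref{eq:c1} and \eqref{eq:c2} define a compact subset of this space. Indeed, by the Hodge index theorem \eqref{eq:c1} bounds $\gamma_Y$ modulo $\mathbb R\Delta_Y$, and adding $c\Delta_Y$ changes $\gamma_Y^2$ by $2cN$. We can therefore compute a number $h_0$, valid for all triples in the list, such that
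\[
\bar\eta\cdot f_*L=\gamma_Y\cdot L\le h_0 .
\]

\paragraph{The degrees of $q$ and $p$.}
By (O4) we may assume that $\rho(a)$ lies in a fixed bounded fundamental domain for the translations. Then $\bar\eta$ lies in a fixed bounded subset of $\Pic(X)\otimes\mathbb R$. Let $\mathcal H$ be a class, depending only on the type, such that $q$ and $p$ are quotients of sections of $\mathcal H$. Put $k_0=\mathcal H\cdot D+1$ and $\xi=k_0\bar\eta-\mathcal H+c_0D$. Then
\[
\xi\cdot D=1,\qquad \xi^2=(k_0\bar\eta-\mathcal H)^2+2c_0 .
\]
So $\xi^2>0$ for a computable constant $c_0>0$ that depends only on the type. The class $f_*L$ is nef, so $\xi\cdot f_*L\ge0$. Using \eqref{eq:DP} we get
\[
\deg q,\ \deg p\ \le\ \mathcal H\cdot f_*L\ \le\ k_0h_0+6c_0d .
\]
Let $n_0$ be an integer at least as large as the right side for all eight types.

\begin{theorem}\label{thm:decide}
There is an algorithm which, given a system \eqref{eq:sys} over $\K_0$, decides whether it has a reduction to a non-Picard Painlev\'e equation over some differential extension of $\K_0$. If it has one, the algorithm returns the type, the parameters $a$, the time $t\in\K_0$, and rational functions $q,p\in\K_0(x,y)$ satisfying \eqref{eq:red}.
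\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rational} it is enough to look for rational reductions. Compute $n_0$ as above, and answer no if a test fails. For each of the eight types, write $q$ and $p$ as quotients of polynomials of degree at most $n_0$ with unknown coefficients. We impose \eqref{eq:red}, $a'=0$, and the nonvanishing of the denominators and of $dq\wedge dp$. These conditions form a finite Boolean combination of algebraic differential equations in $a$, $t$ and the unknown coefficients.

Seidenberg's elimination \cite{Sei} decides whether they have a solution in $\K$. It also computes the constructible set of values of $a$ that occur. If this set is empty for every type, the answer is no. Otherwise choose one value $a$. By \eqref{eq:prop}, the answer is yes exactly when this value is not of Picard type. This can be checked, since a Picard value is a rational point that the affine Weyl group moves to the vertex $a_0=a_1=a_3=a_4=0$ of the fundamental alcove.

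If the answer is yes, Theorem~\ref{thm:rational} guarantees a rational reduction over the countable field $\K_0$. We find one by enumeration, and by \eqref{eq:prop} it is not of Picard type.
\end{proof}

The bound on $N$ depends only on $d$. The number $n_0$ also depends on the coefficients of the system, through the residues $r_G$. We do not know whether this dependence can be removed.

\end{document}
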